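\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\title{Holo-ween in layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state of one holographic CFT can be turned into a state of another by a sequence of Euclidean quenches through conformal interfaces. In a three-dimensional model with constant-tension branes, Simidzija and Van Raamsdonk gave numerical evidence that long sequences can preserve arbitrarily large patches of the original AdS vacuum, however small the final central charge. We prove this in every bulk dimension $D\geq3$, comparing all spherically symmetric saddles of the model, and we determine how many interfaces are needed. For $D=3$, a sequence of $n$ interfaces can pass from central charge $c$ to $c'$ if and only if $c'>c/3^n$. The same bound on the ratio of AdS lengths holds in every dimension, and logarithmically many interfaces always suffice. For $D=3$ we also show that any given interface can be used, with no intermediate CFTs, if it is preceded by finitely many defects of suitable tension.
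\end{abstract}

\parskip=6pt

\section{Introduction and motivation}

How much of a holographic spacetime depends on the particular CFT that encodes it? Simidzija and Van Raamsdonk \cite{SV} proposed that only the asymptotic region does. Starting from a state of one CFT, they defined a state of a second CFT by a short Euclidean path integral containing a conformal interface. When the brane dual to this interface connects the bra to the ket, the new state describes a bubble of the original spacetime. The bubble grows without bound as the Euclidean time goes to zero.

They tested this for the vacuum state, in three-dimensional gravity with constant-tension branes. A single interface was found to work only for $c_2>c_1/3$, since otherwise the brane intersects itself. For smaller central charges they proposed passing through a chain of intermediate CFTs, with successive central charge ratios in $(1/3,1)$. They examined chains in which $1/L^2$ grows by one percent per step, and checked both the existence and the dominance of the desired solutions numerically.

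Related geometries have been studied by several authors. Fu and Marolf \cite{FM} had used nested Euclidean walls to prepare bag-of-gold spacetimes. Bachas and Papadopoulos \cite{BP} worked out the phases of an interface and its conjugate in $D=3$, and also found a threshold at central charge ratio three. The planar solutions in general dimension were analyzed in \cite{MSV}. Fallows and Ross \cite{FR} and Waddell \cite{Waddell} combined an interface brane with an end-of-the-world brane, and found that collisions between the two are a serious constraint for $D>3$. To our knowledge, the multi-interface construction has not been proved to work in any dimension, and no limit is known on what a given number $n>1$ of interfaces can achieve.

Such a limit does not follow by applying the single-interface bound $n$ times. Only the first brane has the vacuum on its inner side. The later ones separate two black hole geometries, and we will see that a single such brane can change the central charge by an arbitrarily large factor.

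\subsubsection*{Summary of results}

Consider CFT$_1,\dots,$CFT$_N$, with AdS lengths $L_i$, joined by $n=N-1$ interfaces. We call the chain \emph{faithful} if, for suitable Euclidean times tending to zero, the dominant solution contains an arbitrarily large bubble of the CFT$_1$ vacuum. We call one interface \emph{admissible} if its brane avoids self-intersection when it has the vacuum on its inner side and a planar black hole on its outer side. Precise definitions are given in sections \ref{sec:model} and \ref{sec:multi}. We work in the model of \cite{SV}, with spherical symmetry, and establish the following.

\begin{itemize}
\item {\bf Result 1.} For every $D\geq3$, every chain of admissible interfaces is faithful. For any $L_1$ and $L_N$ there is such a chain with
\be\label{upper}
n\leq\max\big\{1,\lceil 2D^2\ln(L_1/L_N)\rceil\big\},
\ee
for which the bubble initially lies outside any horizon.

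\item {\bf Result 2.} For every $D\geq3$, a chain that has solutions with arbitrarily large bubbles, dominant or not, satisfies
\be\label{lower}
L_N>L_1/3^n .
\ee
For $D=3$, conversely, there is a faithful chain of $n$ interfaces whenever (\ref{lower}) holds. Since $c_i\propto L_i$ in this case, the least number of interfaces is
\be\label{nmin}
n_{\min}=\lfloor\log_3(c_1/c_N)\rfloor+1 \qquad (c_N\leq c_1).
\ee

\item {\bf Result 3.} Let $D=3$, and take an interface of any allowed tension between two CFTs of any central charges. This interface, preceded by finitely many distinct defects of the first CFT, forms a faithful chain. The defects may have any common tension in the nonempty range (\ref{defrange}).
\end{itemize}

For example, reducing the central charge by a factor $10^6$ takes about $2800$ interfaces with the parameters examined in \cite{SV}. By Result 2, thirteen suffice and twelve do not.

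We define the model in section \ref{sec:model}. In section \ref{sec:duals} we classify its solutions and reduce the comparison of actions to a problem about planar branes. The three results are proved in sections \ref{sec:multi}, \ref{sec:bound} and \ref{sec:defects}, and section \ref{sec:disc} discusses their scope. The appendices contain the single-brane inequalities and the evaluation of the action.

\section{Chains of holographic interfaces}\label{sec:model}

Put $d=D-1$ and place each CFT on a unit sphere $S^{d-1}$. Let $\hat Q_j$ be the quench operator defined by the interface from CFT$_j$ to CFT$_{j+1}$. Following \cite{SV}, we consider
\be
|\Psi_N\rangle=e^{-S_NH_N/2}\,\hat Q_n\cdots e^{-S_2H_2/2}\,\hat Q_1|0\rangle_1 .
\ee
The norm of this state is a path integral on a cylinder, on which CFT$_i$ occupies a total width $S_i>0$ for $i\geq2$.

The bulk has a region $\mathcal M_i$ for each CFT and a brane $\mathcal B_j$ for each interface. With $k_i=1/L_i$, the Euclidean action is
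\be\label{action}
\mathcal I=-\frac1{16\pi G}\sum_i\int_{\mathcal M_i}\!\sqrt g\,\big(R+d(d-1)k_i^2\big)
-\frac1{8\pi G}\sum_j\int_{\mathcal B_j}\!\sqrt h\,\big(K_j-K_{j+1}-(d-1)\kappa_j\big),
\ee
plus the usual terms at the asymptotic boundary. Normals point from region $j$ to region $j+1$. The allowed tensions are those for which a brane can end on the boundary,
\be\label{range}
|k_j-k_{j+1}|<\kappa_j<k_j+k_{j+1}.
\ee

By a \emph{solution} we mean a real, $O(d)$-symmetric solution that is smooth away from the branes and has no ends other than the prescribed boundary. Each interface has its own species of brane, which ends on that interface and on its image in the bra. Branes do not cross or merge. As in \cite{SV}, a region may be part of a multiple cover of the standard geometry.

Each region is then locally Schwarzschild-AdS, with a mass parameter $\mu_i$, and the vacuum boundary condition sets $\mu_1=0$. We will see that if $\mu_2,\dots,\mu_N>0$, every brane connects the bra to the ket. The time-symmetric slice then consists of a ball $r\leq r_0$ of pure AdS with length $L_1$, joined through the other regions to the CFT$_N$ boundary.

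\begin{itemize}
\item {\bf Definition.} A chain is \emph{faithful} if there are a constant $\rho>0$ and, for all small $\epsilon$, a solution $\mathcal M_\epsilon$ with widths $S_i=O(\epsilon)$, with the following property. Every solution with the same widths and action at most $\mathcal I(\mathcal M_\epsilon)$, including $\mathcal M_\epsilon$ itself, has $\mu_2,\dots,\mu_N>0$ and $r_0\geq\rho/\epsilon$.
\end{itemize}

As $\epsilon\to0$, the Lorentzian domains of dependence of these balls exhaust the Wheeler-DeWitt patch of the CFT$_1$ vacuum. The lengths $L_i$ and tensions $\kappa_j$ are held fixed in this limit.

\section{Gravity duals for chains}\label{sec:duals}

\subsection{Brane trajectories}

With $z=1/r$, the metric in a region is
\be
ds^2=\frac1{z^2}\Big(F\,dt^2+\frac{dz^2}{F}+d\Omega_{d-1}^2\Big),\qquad F=k^2+z^2-\mu z^d .
\ee
The boundary of region $i$ has total coordinate length $T_i=L_iS_i$. When $F$ has a positive zero $z_H=1/r_H$, we write $\beta=4\pi/|F'(z_H)|$, whether or not the region contains this horizon.

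Consider one side of a brane, and mark quantities on the other side with a tilde. The junction conditions give \cite{SV,FM}
\be\label{av}
a=\frac{F-\tilde F+\kappa^2}{2\kappa},\qquad a+\tilde a=\kappa,\qquad
v^2=F-a^2=\tilde F-\tilde a^2,\qquad \frac{dt}{dz}=\pm\frac{a}{Fv}.
\ee
Here $v=|d\ln z/ds|$, with $s$ the proper length along the brane. The sign is such that the region widens with increasing $z$ where $a>0$. Explicitly,
\be\label{poly}
a=a_0+bz^d,\qquad v^2=A+z^2-Bz^d-b^2z^{2d},
\ee
where
\be
a_0=\frac{k^2-\tilde k^2+\kappa^2}{2\kappa},\qquad b=\frac{\tilde\mu-\mu}{2\kappa},\qquad A=k^2-a_0^2,\qquad B=\mu+2a_0b .
\ee
The range (\ref{range}) is equivalent to $A>0$.

By Descartes' rule of signs, $v^2$ has at most one positive zero $z_0$, and this zero is simple. If it exists, the brane is \emph{connected}: it runs from the boundary to the turning point $z_0$ and back. Otherwise the brane reaches $r=0$, and smoothness requires $\mu=\tilde\mu=0$. Conversely, there is no zero when both masses vanish. A region adjacent to a connected brane is connected, and any other region has $\mu=0$ on each component. So each region has a single mass $\mu_i$.

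At a turning point, $a=\pm\sqrt F$. If $\mu\leq\min(0,\tilde\mu)$, then $a\geq a_0>-k\geq-\sqrt F$. Thus
\be\label{light}
\mu\leq\min(0,\tilde\mu)\quad\Longrightarrow\quad a(z_0)>0 .
\ee

\subsection{Allowed regions}\label{sec:regions}

View a region as a surface with local coordinates $(t,z)$. The function $z$ can have a local maximum at a horizon, on the axis $z=\infty$ (if $\mu=0$), or at a turning point with $a(z_0)\leq0$. Follow the set $\{z\geq\zeta\}$ as $\zeta$ decreases. A new component appears at each local maximum. Two components could join only at an interior saddle point of $z$, or at a local minimum of $z$ along a brane, and neither exists. Hence \emph{a connected region has exactly one local maximum}.

It follows that all $\mu_i\geq0$. Otherwise the region of most negative mass would have no horizon and no axis, and by (\ref{light}) it would have no turning point with $a(z_0)\leq0$.

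Now consider a region for which $z_H$ exists. For each of its branes, put $\chi=1,\frac12,0$ according as $a(z_0)$ is negative, zero or positive. In the middle case the brane passes through the horizon. Let $W(z)$ be the total $t$-length of the region at height $z$. Since there is one local maximum, $W(z_H)=\beta(1-\sum\chi)$, and so
\be\label{W}
W(z)=\beta\Big(1-\sum\chi\Big)-\sum_{z_0>z}2\int_z^{z_0}\frac{a\,dz'}{Fv}.
\ee
The sums run over the one or two branes bounding the region. For $p\geq0$ define
\be\label{cut}
C^{(p)}=2\pi\chi+\frac{4\pi}{\beta}\int_0^{z_0}\Big(\frac z{z_H}\Big)^p\frac{a\,dz}{Fv},\qquad C\equiv C^{(0)} .
\ee
We call $C$ the \emph{cut}, since it is the angle that the brane removes from the thermal circle.\footnote{The quantity $R$ of \cite{MSV} is $1-C/2\pi$.} The condition $W(0)=T$ is the \emph{width equation}
\be\label{width}
\frac{2\pi T}{\beta}=2\pi-\sum C .
\ee

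Conversely, suppose we are given masses $\mu_2,\dots,\mu_N$ for which all $z_H$ exist. We say that the branes are \emph{disjoint} if, in each region, (\ref{W}) is positive from $z=0$ up to the deepest turning point. There it is allowed to vanish if only one brane reaches that depth. Disjoint branes give a reflection-symmetric solution. The level sets of $z$ in a region with two branes begin as two intervals of length $W/2$, which join at the first turning point. At the deepest turning point, the remaining interval either shrinks to a point or closes into a circle of length $\beta$, capped by the horizon. Region 1 imposes no condition, because its level sets are two half-lines that join at $z_0$.

One case is simple. On the heavier side of a brane, $a$ decreases with $z$. If this is the only brane of the region, $W'$ can change sign only from positive to negative, and $W(z_0)\geq0$. So \emph{a region that is the heavier side of its only brane obeys the disjointness condition whenever $C<2\pi$}.

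\subsection{Small $S$}\label{sec:small}

Rescale $(t,z)\to(\epsilon t,\epsilon z)$ and put $\mu=m/\epsilon^d$. Then $F=k^2+\epsilon^2z^2-mz^d$, and $\epsilon=0$ gives the planar geometry. We need to know that the cuts behave well in this limit, even when a brane crosses a horizon.

Define $\psi\in[0,\pi]$ by $a=\sqrt F\cos\psi$ and $v=\sqrt F\sin\psi$. Then
\be\label{psi}
\psi'=\frac1v\Big(\frac{aF'}{2F}-a'\Big),\qquad \psi(z_0)=\pi\chi,
\ee
so that
\be\label{regular}
C^{(p)}=2\psi(0)+2\int_0^{z_0}\frac{dz}{v}\left[\frac aF\Big(\frac{2\pi}\beta\Big(\frac z{z_H}\Big)^p+\frac{F'}2\Big)-a'\right].
\ee
The bracket is regular at $z_H$. The zero $z_0$ stays finite and simple at $\epsilon=0$, provided $m,\tilde m\geq0$ are not both zero. Substituting $z=z_0u$ therefore shows that $C^{(p)}$ is smooth in $(m,\tilde m,\epsilon^2)$ when $m>0$. Near $m=0<\tilde m$, we have $\chi=0$ and $F>0$ on $[0,z_0]$ by (\ref{light}). There $\beta C=4\pi\int a\,dz/Fv$ is smooth, and $C^{(p)}\to0$ as $\beta$ and $z_H$ diverge. We conclude:

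\begin{itemize}
\item If $\mu\to\infty$ and $\tilde\mu/\mu$ converges in $[0,\infty]$, then $C^{(p)}$ tends to its planar value. This value is a continuous, hence bounded, function of $\tilde\mu/\mu\in[0,\infty]$, and it vanishes at $\infty$.
\end{itemize}

\subsection{Comparing actions}\label{sec:compare}

Given positive numbers $s=(s_2,\dots,s_N)$, we call $m=(m_2,\dots,m_N)\in[0,\infty)^n$ a \emph{planar candidate} if the planar width equation holds with $T_i=s_i$ for every $i$ with $m_i>0$. Here $m_1=0$. We do not require the branes of a candidate to be disjoint.

Take any sequence of solutions with $\epsilon\to0$ and $T_i/\epsilon\to s_i$. If $\mu_i\to\infty$, the cuts in (\ref{width}) are bounded and $\beta_i$ is of order $\mu_i^{-1/d}$. Hence $\epsilon^d\mu_i$ is bounded. By section \ref{sec:small}, every limit point $m$ of $\epsilon^d\mu$ is a planar candidate. In appendix \ref{app:action} we show that, along the corresponding subsequence,
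\be\label{Ilimit}
\epsilon^{d-1}I\to-\frac12\,m\cdot s .
\ee
Here $I$ is the action in units of $\mathrm{Vol}(S^{d-1})/8\pi G$, less a term that depends only on the boundary data. This includes sequences in which some masses vanish or grow more slowly than $\epsilon^{-d}$.

\begin{itemize}
\item {\bf Criterion.} Let $m^*$ be positive masses whose planar branes are disjoint, and let $s$ be the resulting widths. Suppose that every planar candidate with $m\cdot s\geq m^*\cdot s$ has all $m_i>0$. Then the chain is faithful.
\end{itemize}

To see this, define $\mathcal M_\epsilon$ by $\mu_i=m_i^*/\epsilon^d$. The branes are smooth curves in the compact $(t,z)$ disk, meet its boundary transversally, and depend continuously on the parameters. So they remain disjoint for small $\epsilon$, and $T_i/\epsilon\to s_i$. Suppose that a sequence of solutions with the same widths and no greater action had $\min_{i\geq 2}\epsilon^d\mu_i\to0$. By (\ref{Ilimit}), a limit point would be a candidate with $m\cdot s\geq m^*\cdot s$ and a vanishing entry, contrary to hypothesis. So all the $\epsilon^d\mu_i$ are bounded below. The bubble radius $r_0$ is of order $\mu_2^{1/d}$, which gives $r_0\geq\rho/\epsilon$.

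\subsection{One planar brane in $D=3$}\label{sec:single}

Let $d=2$. Label the lighter and heavier sides of a planar brane by $-$ and $+$, and put $x=m_-/m_+\in[0,1)$. Define
\be
\theta_-=2\pi-C_-,\qquad \theta_+=C_+ .
\ee
At fixed $L_\pm$ and $\kappa$, these are continuous functions of $x$. Appendix \ref{app:single} proves the following for all $L_\pm$ and all allowed tensions.

\begin{itemize}
\item[(i)] Both angles exceed $\pi$, and both tend to $\pi$ as $x\to1$. At $x=0$, $\theta_-=2\pi$.
\item[(ii)] If $\theta_+\leq2\pi$, then $\theta_-\leq2\pi$ and
\be\label{key}
L_-(\theta_-^2-\pi^2)<3L_+(\theta_+^2-\pi^2).
\ee
\item[(iii)] If $L_-=L_+$, then $\theta_+<\theta_-$.
\item[(iv)] If $L_+>L_-/3$, there is an allowed tension for which $\theta_+<2\pi$ at $x=0$.
\end{itemize}

By (i), a cut is smaller than $\pi$ exactly when it is on the strictly lighter side of its brane.

\section{Multi-interface solutions}\label{sec:multi}

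\begin{itemize}
\item {\bf Definition.} The interface from CFT$_j$ to CFT$_{j+1}$ is \emph{admissible} if its planar brane with $m_j=0<m_{j+1}$ has $C<2\pi$ on the side of region $j+1$.
\end{itemize}

\subsection{Composing admissible interfaces}

Suppose that all interfaces are admissible. We will make each strip much thinner than the one before it, and apply the criterion.

By scaling, the planar width equations take the form
\be\label{gh}
s_i=m_i^{-1/d}\,g_i\Big(\frac{m_{i-1}}{m_i}\Big)-m_{i+1}^{-1/d}\,h_i\Big(\frac{m_i}{m_{i+1}}\Big).
\ee
The first term is $\beta_i(1-C/2\pi)$ for the inner brane of region $i$. The second is $\beta_iC/2\pi$ for the outer brane, and is absent for $i=N$. By section \ref{sec:small}, $g_i$ and $h_i$ are smooth near zero. Admissibility says that $g_i(0)>0$. For small $\delta>0$ we choose
\be
m_i^*=\delta^{-di},\qquad\text{so that}\qquad s_i=\delta^i\big(g_i(0)+O(\delta)\big).
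\ee
Below, $K$ and the constants implicit in $O(\cdot)$ depend only on the chain.

\subsubsection*{Existence}

If region $i$ had only its inner brane, it would obey the disjointness condition, by the last paragraph of section \ref{sec:regions}. That brane has $z_0$ of order $\delta^i$, and for $z=O(\delta^{i+1})$ it gives $W=\delta^i(g_i(0)+O(\delta))$. The outer brane is confined to $z=O(\delta^{i+1})$, where it changes $W$ by $O(\delta^{i+1})$. So the branes of $m^*$ are disjoint for small $\delta$.

\subsubsection*{Dominance}

Let $m$ be a planar candidate with $m\cdot s\geq m^*\cdot s$, and put $\Delta_i=m_i-m_i^*$. Since cuts are bounded, the width equations give $m_i\leq Km_i^*$. We show by downward induction on $j$ that
\be\label{close}
m_j=m_j^*\big(1+O(\delta)\big).
\ee

Assume this for all indices $i>j$, which is no assumption when $j=N$. For such $i$, both $m$ and $m^*$ satisfy (\ref{gh}). On the line segment between them, the arguments of $g_i$ and $h_i$ are $O(\delta^d)$. In units of $(m_i^*)^{-1-1/d}$, the derivatives of the right side of (\ref{gh}) with respect to $m_{i-1}$, $m_i$ and $m_{i+1}$ are
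\be
O(1),\qquad -\frac{g_i(0)}d+O(\delta),\qquad O(\delta^{d+1}).
\ee
The mean value theorem gives
\be
|\Delta_i|\leq K|\Delta_{i-1}|+K\delta^{d+1}|\Delta_{i+1}|,\qquad \Delta_{N+1}\equiv0 .
\ee
Working down from $i=N$, we obtain $|\Delta_i|\leq2K|\Delta_{i-1}|$ for all $i>j$ when $\delta$ is small. Thus $\Delta_i=O(m_j^*)$ for $i>j$. For $i<j$ we use $\Delta_i=O(m_i^*)$. These estimates give
\be
\sum_{i>j}|\Delta_i|s_i=O(\delta)\,m_j^*s_j,\qquad \sum_{i<j}|\Delta_i|s_i=O(\delta^{d-1})\,m_j^*s_j .
\ee
Since $\Delta\cdot s\geq0$, it follows that $m_j\geq m_j^*(1-O(\delta))$. In particular $m_j>0$, so the $j$th equation (\ref{gh}) holds, and both its arguments are $O(\delta^d)$. It reads $s_j=m_j^{-1/d}(g_j(0)+O(\delta))$, which gives (\ref{close}).

For a fixed small $\delta$, all entries of $m$ are therefore positive. By the criterion, the chain is faithful.

\subsection{Admissible interfaces in any dimension}

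It remains to find admissible interfaces. Choose units in which the vacuum side has inverse AdS length $1$, and let the other side have inverse AdS length $k$. Let $u$ denote the function $a$ on the vacuum side. On the heavy side,
\be
a=\kappa-u,\qquad v^2=1-u^2,\qquad F=1+\kappa^2-2\kappa u .
\ee
As $z$ goes from $0$ to $z_0$, $u$ increases from $u_0=(1-k^2+\kappa^2)/2\kappa$ to $1$, with $z^d\propto u-u_0$. If $\kappa<1$, then $\chi=1$, and by (\ref{cut}) admissibility is equivalent to
\be\label{adm}
\int_{u_0}^1(u-\kappa)\,\omega(u)\,(u-u_0)^{\frac1d-1}du>0,\qquad
\omega(u)=\frac1{(1+\kappa^2-2\kappa u)\sqrt{1-u^2}} .
\ee

For $k<1$, choose $1-k<\kappa<\sqrt{1-k^2}$. Then $u_0>\kappa$, so (\ref{adm}) holds.

For $1\leq k^2\leq D^2/(D^2-1)$, choose $\kappa=1/(D+1)$. Then
\be\label{u0}
-\frac1{D^2-1}\leq u_0\leq\frac\kappa2 .
\ee
In particular $|u_0|<\kappa<1$, so the tension is allowed and $\omega(u)-\omega(\kappa)$ has the sign of $u-\kappa$ on $[u_0,1)$. The integral in (\ref{adm}) is thus strictly larger than its value with $\omega$ replaced by the constant $\omega(\kappa)$. That value is a positive multiple of
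\be
u_0+\frac{1-u_0}{D}-\frac1{D+1},
\ee
which is nonnegative by (\ref{u0}).

So one admissible interface can produce any ratio $L_{j+1}/L_j\geq\sqrt{1-1/D^2}$. Taking equal ratios and using $-\ln\sqrt{1-1/D^2}>1/(2D^2)$ gives (\ref{upper}). All these interfaces have $\chi=1$ on the outer side, and this persists for the small mass ratios implied by (\ref{close}). Each region $i\geq2$ then has its maximum of $z$ on its inner brane, and contains no horizon. This proves Result 1.

\section{A bound on the number of interfaces}\label{sec:bound}

Consider a fixed chain, in any dimension, and a sequence of solutions in which the first brane is connected and $r_0\to\infty$. No assumption is made on the widths or the actions. By (\ref{poly}), $\mu_2\to\infty$. Passing to a subsequence, we may assume that all mass ratios used below converge in $[0,\infty]$.

\subsection{Reduction to $D=3$}

In a solution, $W(z)\geq0$ at every depth. We extract one inequality from this by averaging over $z$. Put $p=d/2-1$. For $d>2$, integration by parts in (\ref{W}) gives
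\be\label{avg}
2\pi-\sum C^{(p)}=\frac{2\pi}\beta\int_0^{z_H}W(z)\;d\Big[\Big(\frac z{z_H}\Big)^p\Big]\geq0 .
\ee
For $d=2$ the same inequality follows from the width equation.

The reason for this choice of $p$ appears in the planar limit. In terms of $y=z^{d/2}$,
\be
F=k^2-my^2,\qquad a=a_0+by^2,\qquad \frac{2\pi}\beta\Big(\frac z{z_H}\Big)^pdz=k\sqrt m\;dy .
\ee
These are the expressions for $d=2$. Hence \emph{the planar value of $C^{(d/2-1)}$ in any dimension equals the planar cut in $D=3$} with the same AdS lengths, tension and mass ratio.

By section \ref{sec:small}, we learn the following. In each region whose mass diverges, the $D=3$ cuts evaluated at the limiting mass ratios sum to at most $2\pi$. For the rest of this section, cuts and angles refer to these $D=3$ values.

\subsection{A factor of three per interface}

Region 2 is the heavier side of brane 1, so its inner cut exceeds $\pi$. If $N>2$, its outer cut must then be smaller than $\pi$. This means that $\lim\mu_2/\mu_3<1$, and in particular $\mu_3\to\infty$. Repeating the argument, all masses diverge, and region $j$ is the strictly lighter side of brane $j$ for every $j$.

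Let $\theta_\pm^{(j)}$ be the angles of brane $j$. The inequalities (\ref{avg}) become
\be\label{order}
\theta_+^{(j)}\leq\theta_-^{(j+1)}\quad(j<n),\qquad \theta_+^{(n)}\leq2\pi ,
\ee
and $\theta_-^{(1)}=2\pi$ because $\mu_1=0$. Starting from $j=n$ and alternating (\ref{order}) with the first part of (ii), we find that all the angles are at most $2\pi$. So (\ref{key}) applies to every brane, and
\begin{align}
3\pi^2L_1=L_1\big[(\theta_-^{(1)})^2-\pi^2\big]
&<3L_2\big[(\theta_+^{(1)})^2-\pi^2\big]\leq3L_2\big[(\theta_-^{(2)})^2-\pi^2\big]\notag\\
&<\dots<3^nL_N\big[(\theta_+^{(n)})^2-\pi^2\big]\leq3^n\cdot3\pi^2L_N .
\end{align}
This is (\ref{lower}).

Conversely, let $D=3$ and $L_N>L_1/3^n$. Choose the $L_j$ in geometric progression. Each ratio $L_{j+1}/L_j$ exceeds $1/3$, so by (iv) the tensions can be chosen to make all interfaces admissible. The chain is faithful by Result 1. This proves Result 2.

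\section{Using an arbitrary interface}\label{sec:defects}

The chains constructed so far use intermediate central charges and specially chosen tensions. Suppose instead that $D=3$ and we are given one interface out of CFT$_1$, which need not be admissible. Let $a_0\in(-k_1,k_1)$ be the constant in (\ref{poly}) on its CFT$_1$ side. We precede the interface by $\ell$ distinct defects, that is, interfaces from CFT$_1$ to itself, with a common tension $\kappa_0$ in the range
\be\label{defrange}
k_1+\max(0,-a_0)<\kappa_0<2k_1 .
\ee
We call planar masses $0=m_1<m_2<\dots<m_N$ \emph{ordered} if they satisfy (\ref{order}) with strict inequalities. This says that the widths they determine are positive.

\subsubsection*{Ordered masses exist}

Let $\theta_*$ be the infimum of the angle $\theta_+$ of the last defect, over all finite sequences of defects with increasing masses and $\theta_+^{(j)}<\theta_-^{(j+1)}$. By (i) and (iii), $\pi\leq\theta_*<2\pi$.

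Suppose that $\theta_*>\pi$. By (i), there is a smallest $x_*\in(0,1)$ at which a defect has $\theta_-(x_*)=\theta_*$. By (iii), for $x$ slightly below $x_*$,
\be
\theta_+(x)<\theta_*<\theta_-(x).
\ee
The second inequality lets us append a defect with mass ratio $x$ to some sequence. The first then contradicts the definition of $\theta_*$. Hence $\theta_*=\pi$.

For the given interface, choose $x$ so close to $1$ that $\theta_+<2\pi$. Its angle $\theta_-$ exceeds $\pi$, so it can be appended to a finite sequence of defects. This gives ordered masses for some $\ell$.

\subsubsection*{Ordered masses have disjoint branes}

The last region is covered by section \ref{sec:regions}. On either side of a defect brane,
\be
a=\kappa_0-\tilde a\geq\kappa_0-k_1>0,
\ee
because $\tilde a^2\leq\tilde F\leq k_1^2$. So between two defects, $W$ increases from its positive boundary value.

There remains the region between the last defect and the interface. Call their functions $a_D$ and $a_I$. The function $a_I$ increases from $a_0$, so $a_D+a_I>0$ by (\ref{defrange}). At fixed $F$, the ratio $a/v=a/\sqrt{F-a^2}$ is odd and increasing in $a$. Therefore $W$ increases up to the first turning point. A brane turning there has $a>0$, since $a=-\sqrt F$ would give $a_D+a_I\leq0$.

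Beyond this point at most one brane remains. If it is the defect, $W$ continues to increase. If it is the interface and $a_*\equiv a_I(z_0)\leq0$, then $W$ decreases strictly to a nonnegative final value. If instead $a_*>0$, we use $a_I\leq a_*$ and $F-a_*^2=m(z_0^2-z^2)$ to find
\be
W\geq\beta-2\int_0^{z_0}\frac{a_*\,dz}{F\sqrt{F-a_*^2}}=\beta-\frac{\pi}{k_1\sqrt m}=\frac\beta2 .
\ee
In all cases the branes are disjoint.

\subsubsection*{Dominance}

Take the \emph{smallest} $\ell\geq0$ for which ordered masses $m^*$ exist, and let $s$ be their widths. A candidate with $m\cdot s\geq m^*\cdot s$ is nonzero. Let $m_{j+1}$ be its first positive entry. As in section \ref{sec:bound}, property (i) and the width equations force $m_{j+1}<m_{j+2}<\dots<m_N$. These are ordered masses for a chain with $j-1$ fewer defects, so minimality gives $j=1$. All entries of $m$ are positive, and the criterion proves Result 3.

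\section{Discussion}\label{sec:disc}

We have shown that the multi-interface construction of \cite{SV} works in every dimension, and that the least number of interfaces grows logarithmically with $L_1/L_N$.

\subsubsection*{What is limited by a factor of three}

In $D=3$, the quantity that can drop by no more than a factor of three across a brane is $c\,(\theta^2-\pi^2)$. The chain begins with $\theta=2\pi$ and must end with $\theta\leq2\pi$, which turns this into a bound on the total change in $c$. The chains of section \ref{sec:multi} return $\theta$ to nearly $2\pi$ before each interface. Those of section \ref{sec:defects} first bring $\theta$ close to $\pi$ at fixed $c$, and then change $c$ in one step. The second route needs no intermediate CFTs, but it obeys the same bound on the total number of layers.

\subsubsection*{Open questions}

For $D\geq4$, the bounds (\ref{upper}) and (\ref{lower}) differ by a factor that depends on $D$. We have not determined the optimal coefficient of the logarithm. Result 1 shows that the best ratio reachable with $n$ interfaces is at least the $n$th power of the best ratio for one admissible interface. It is natural to ask whether equality holds, as it does for $D=3$.

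Our results concern classical, spherically symmetric solutions of a bottom-up model. We have not considered saddles that break the symmetry, or models in which branes merge or source other fields, and the number three may well change in such models. We have also treated only the vacuum of CFT$_1$, so the extension to excited states still rests on the arguments of \cite{SV}. Finally, whether particular microscopic CFTs have the required interfaces or defects is a separate question.

\appendix

\section{Planar brane angles in $D=3$}\label{app:single}

\subsection{One function for both sides}

Put $\alpha=a$ on the lighter side and $\alpha=-a$ on the heavier side. On both sides $\alpha=\alpha(0)+bz^2$, with the same $b=(m_+-m_-)/2\kappa>0$, and
\be
v^2=A-Bz^2-b^2z^4,\qquad A=k^2-\alpha(0)^2,\qquad B=m+2b\,\alpha(0).
\ee
The angles and the ratio $L_+/L_-$ are unchanged by the two rescalings
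\be
(k_\pm,\kappa,m_\pm)\to(\xi k_\pm,\xi\kappa,\xi^2m_\pm),\qquad (z,m_\pm)\to(z/\eta,\eta^2m_\pm).
\ee
We use these to set $2b=1$ and $A+B^2=1$. We can then write $B=1-2\nu$ and $A=4\nu(1-\nu)$, with $0<\nu<1$. On a side of mass $m=\lambda^2$,
\be\label{norm}
\alpha=B-\lambda^2+\frac{z^2}2,\qquad F=k^2-\lambda^2z^2,\qquad
k^2=(\lambda^2-B)^2+A=(1-\lambda^2)^2+4\nu\lambda^2 .
\ee
The two sides share $\nu$ and $v(z)$, and differ only in the value $\lambda_\pm$ of $\lambda$. Conversely, any $\nu\in(0,1)$ and $0\leq\lambda_-<\lambda_+$ define an allowed brane, with $\kappa=\lambda_+^2-\lambda_-^2$.

The turning point is $z_0=2\sqrt\nu$, where $\alpha=1-\lambda^2$. Since $2\pi/\beta=\lambda k$, equation (\ref{cut}) gives $\theta_\pm=\Theta(\lambda_\pm)$, where
\be\label{Theta}
\Theta(\lambda)=2\pi\,\mathbf 1_{\lambda<1}-2\int_0^{z_0}\frac{\lambda k\alpha}{F}\,\frac{dz}v .
\ee
This function extends continuously through $\lambda=1$ by (\ref{regular}), and $\Theta(0)=2\pi$.

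\subsection{The derivative of $\Theta$}

From (\ref{norm}) and $F=\alpha^2+v^2$,
\be
\partial_\lambda\alpha=-2\lambda,\quad \partial_\lambda F=-4\lambda\alpha,\quad
k\,\partial_\lambda k=-2\lambda\alpha(0),\quad v\,\partial_zv=-(\lambda^2+\alpha)z .
\ee
These give
\begin{align}
k\,\partial_\lambda\Big(\frac{\lambda k\alpha}F\Big)&=\frac{k^2\alpha-2\lambda^2\alpha\,\alpha(0)-2\lambda^2k^2}{F}+\frac{4\lambda^2k^2\alpha^2}{F^2},\\
v\,\partial_z\Big(\frac{zv}F\Big)&=\frac{k^2-\alpha^2+2\alpha\,\alpha(0)}F-\frac{2k^2\alpha^2}{F^2}.
\end{align}
The first expression plus $2\lambda^2$ times the second equals $\alpha$. For $\lambda\neq1$, the function $zv/F$ vanishes at both ends of the integration range, so
\be\label{dTheta}
\Theta'(\lambda)=-\frac2k\int_0^{z_0}\frac{\alpha\,dz}v=\frac{2\mathbf K}{k}\,(\lambda^2-M),
\ee
where
\be
\mathbf K=\int_0^{z_0}\frac{dz}v,\qquad M=B+\frac1{2\mathbf K}\int_0^{z_0}\frac{z^2dz}v>B
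\ee
are independent of $\lambda$. Thus $\Theta'$ can change sign only from negative to positive, and $\Theta(\lambda_-)\leq\max\{2\pi,\Theta(\lambda_+)\}$. This is the first part of (ii).

If $k_-=k_+$, then (\ref{norm}) gives $\lambda_\pm^2=B\pm q_0$ for some $q_0>0$. With $q=\lambda^2-B$, equation (\ref{dTheta}) and $M>B$ give
\be
\theta_+-\theta_-<\mathbf K\int_{-q_0}^{q_0}\frac{q\,dq}{\sqrt{(B+q)(A+q^2)}}<0 .
\ee
The last step follows by pairing $q$ with $-q$. This proves (iii).

\subsection{A positive representation}

Put $z=z_0\cos\phi$, and abbreviate $\sigma=\sin^2\phi$, $e=1-\lambda^2$ and $Y=\sqrt{1-\nu\sigma}$. Then
\be
\frac{|dz|}v=\frac{d\phi}Y,\qquad \alpha=e-2\nu\sigma,\qquad F=e^2+4\nu\lambda^2\sigma .
\ee
For $\lambda\neq0,1$ we use the identity\footnote{This is an instance of the classical relations between elliptic integrals of the third kind; see \cite{BF}.}
\be
\frac{\lambda k}Y\left[\frac{e-2\nu\sigma}{e^2+4\nu\lambda^2\sigma}+\frac{2-e\sigma}{4\lambda^2+e^2\sigma}\right]
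=\frac d{d\phi}\arctan\frac{(1+\lambda^2)\,k\tan\phi}{2\lambda e\,Y}.
\ee
It holds because both sides equal
\be
\frac{2\lambda ke(1+\lambda^2)(1-\nu\sigma^2)}{Y(e^2+4\nu\lambda^2\sigma)(4\lambda^2+e^2\sigma)} .
\ee
The integral over $0\leq\phi\leq\pi/2$ is $\frac\pi2\,\mathrm{sign}(e)$. This cancels the step in (\ref{Theta}) and leaves, for all $\lambda>0$,
\be\label{positive}
U\equiv\frac\Theta\pi=1+k\int_0^{\pi/2}\frac{w\,d\phi}{Y},\qquad
w=\frac{2\lambda}\pi\,\frac{2-e\sigma}{4\lambda^2+e^2\sigma}>0 .
\ee
The weight $w$ does not depend on $\nu$. From $\int_0^{\pi/2}d\phi/(4\lambda^2+e^2\sigma)=\pi/[4\lambda(1+\lambda^2)]$ we find
\be\label{moments}
\int_0^{\pi/2}w\,d\phi=\frac1{1+\lambda},\qquad
\int_0^{\pi/2}\sigma w\,d\phi=\frac{\lambda(3+\lambda)}{2(1+\lambda)^3}.
\ee

Equation (\ref{positive}) shows that $\Theta>\pi$. So the cut on a given side exceeds $\pi$ when that side is heavier, and is less than $\pi$ when it is lighter. By continuity it equals $\pi$ at equal masses. This proves (i).

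\subsection{Bounds on $\Theta$}

Let $\lambda>0$. Since $Y<1$ for $\phi>0$, we have $U-1>k/(1+\lambda)\geq|1-\lambda|$. Hence
\be\label{low}
U^2-1>\frac{k}{1+\lambda}\big(2+|1-\lambda|\big)\geq k .
\ee

In the other direction, we claim that
\be\label{high}
U\leq2\quad\Longrightarrow\quad U^2-1\leq3k .
\ee
This is immediate if $k\geq1$, which includes $\lambda=0$. If $k<1$, then $k^2=1-2B\lambda^2+\lambda^4$ forces $B>0$, so $\nu<\frac12$. Then $1/Y\leq(1-\sigma/2)^{-1/2}\leq1+\sigma/2$, and (\ref{moments}) gives
\be
U-1\leq\frac k{1+\lambda}\left[1+\frac{\lambda(3+\lambda)}{4(1+\lambda)^2}\right]\leq k .
\ee
Multiplying by $U+1\leq3$ proves (\ref{high}). Applying (\ref{high}) to the lighter side and (\ref{low}) to the heavier side gives (\ref{key}), and completes (ii).

Finally, take $\lambda_-=0$, so that $k_-=1$ and $k_+=L_-/L_+$. Fix $k_+<3$. For small $\nu$, equation (\ref{norm}) has a solution $\lambda_+$ that tends to $\sqrt{1+k_+}$ as $\nu\to0$. By (\ref{positive}) and (\ref{moments}),
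\be
\theta_+\to\pi\sqrt{1+L_-/L_+}<2\pi .
\ee
This proves (iv). The tension is near the upper end of the range (\ref{range}).

\section{The on-shell action}\label{app:action}

\subsection{An exact formula}

We work in units with $\mathrm{Vol}(S^{d-1})/8\pi G=1$. On shell, (\ref{action}) reduces to \cite{SV}
\be
\sum_i d\,k_i^2\int_{\mathcal M_i}\frac{dt\,dz}{z^{d+1}}-\sum_j2\kappa_j\int^{z_0}\frac{dz}{z^dv},
\ee
where $z_0=\infty$ for a disconnected brane. Cut off the geometry at $z=z_c$, and do the bulk integral over $z$ at fixed $t$. This leaves terms at the cutoff, at horizons and on branes.

At the cutoff, the Gibbons-Hawking term and the standard counterterms \cite{BK} have mass-dependent parts $d\mu/2$ and $-(d-1)\mu/2$ per unit $t$. Together they give $\mu_iT_i/2$.\footnote{This term is not included in the expression used in \cite{SV}, whose leading small-$S$ action is therefore twice ours. The overall factor has no effect on leading-order comparisons.} The masses also shift the endpoints of the branes by $O(z_c^{d+1})$ and the corner angles by $O(z_c^d)$. These shifts multiply densities of order $z_c^{-d}$ and $z_c^{1-d}$ respectively, so they drop out as $z_c\to0$.

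A horizon contained in a region contributes
\be
-k^2r_H^d\beta=\Big(\frac d2-1\Big)\mu\beta-2\pi r_H^{d-1},
\ee
where we used $F(z_H)=0$ and $F'(z_H)=-4\pi/\beta$. A horizon lying on a brane contributes half of this.

For a brane, put $\Psi=\psi+\tilde\psi$. This is the sum of two angles of a triangle with sides $\sqrt F$, $\sqrt{\tilde F}$ and $\kappa$, so it lies in $[0,\pi]$. Since $a'+\tilde a'=0$, equation (\ref{psi}) gives
\be\label{dPsi}
z^{1-d}\,\Psi'=\sum_{\rm sides}\Big(z^{2-d}-\frac d2\mu\Big)\frac a{Fv}.
\ee
Using $\kappa=a+\tilde a$, the total contribution of the brane is
\be
2\int^{z_0}\sum_{\rm sides}\frac{k^2-F}{z^d}\,\frac{a\,dz}{Fv}
=-2\int^{z_0}z^{1-d}d\Psi-\Big(\frac d2-1\Big)\sum_{\rm sides}2\mu\int^{z_0}\frac{a\,dz}{Fv}.
\ee
In each region, the terms proportional to $(\frac d2-1)\mu$ add up to $(\frac d2-1)\mu T$. This is because $T+\sum2\int a\,dz/Fv$ is the $t$-length at the horizon, or zero if the region ends at a turning point away from the horizon.

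Now extend $\Psi$ beyond $z_0$. If one side has $a(z_0)<0$, set $\Psi=\pi$ up to the value $z_H$ for that side. Set $\Psi=0$ everywhere else. When $F$ has no zero we take $z_H=\infty$ and $r_H=0$. Since each region has one local maximum, the jumps of $\Psi$ account for a term $-2\pi r_H^{d-1}$ in exactly those regions that lack a horizon, and for the missing half when a horizon lies on a brane. Integrate by parts and subtract the same expression with $\Psi^0$, the function for zero masses. The result is\footnote{Angle integrals of this type are familiar from the Hamiltonian treatment of thin walls in \cite{FMP}.}
\be\label{exact}
I=\sum_{i=2}^N\Big[\frac{d-1}2\mu_iT_i-2\pi r_{H,i}^{d-1}\Big]+2(d-1)\sum_{j=1}^n\int_0^\infty\big(\Psi_j^0-\Psi_j\big)\frac{dz}{z^d}.
\ee
The terms we have dropped depend only on the boundary data.

\subsection{Small $S$}

Suppose that $T_i/\epsilon\to s_i$ and $\epsilon^d\mu_i\to m_i\geq0$, and rescale as in section \ref{sec:small}. Since $A>0$, the triangle defining $\Psi$ is uniformly nondegenerate for small rescaled $z$. Therefore
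\be
|\Psi^0-\Psi|\leq K\min(z^d,1)
\ee
with $K$ independent of $\epsilon$. This bound is integrable against $dz/z^d$.

For a brane with both limiting masses zero, $\Psi^0-\Psi\to0$ at each $z$. For any other brane it converges almost everywhere to its planar value. So by dominated convergence, $\epsilon^{d-1}I$ tends to the planar version of (\ref{exact}).

In the planar geometry, $\Psi^0$ is constant, the term $z^{2-d}$ is absent from (\ref{dPsi}), and $2\pi r_H^{d-1}/\beta=\frac d2 m$. Reversing the integration by parts, each brane contributes
\be
-2\int_0^\infty z^{1-d}d\Psi=\sum_{\text{sides with }m>0}r_H^{d-1}\,C .
\ee
Using the width equation in each region with $m_i>0$, we obtain
\be
\epsilon^{d-1}I\to\sum_{m_i>0}\Big[\frac{d-1}2m_is_i-r_{H,i}^{d-1}\Big(2\pi-\sum C\Big)\Big]=-\frac12\sum_im_is_i ,
\ee
which is (\ref{Ilimit}).

\begin{thebibliography}{9}
\bibitem{SV} P.~Simidzija and M.~Van Raamsdonk, \emph{Holo-ween}, JHEP {\bf 12} (2020) 028, arXiv:2006.13943.
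\bibitem{FM} Z.~Fu and D.~Marolf, \emph{Bag-of-gold spacetimes, Euclidean wormholes, and inflation from domain walls in AdS/CFT}, arXiv:1909.02505.
\bibitem{BP} C.~Bachas and V.~Papadopoulos, \emph{Phases of holographic interfaces}, JHEP {\bf 04} (2021) 262, arXiv:2101.12529.
\bibitem{MSV} A.~May, P.~Simidzija and M.~Van Raamsdonk, \emph{Negative energy enhancement in layered holographic conformal field theories}, arXiv:2103.14046.
\bibitem{FR} S.~Fallows and S.~F.~Ross, \emph{Constraints on cosmologies inside black holes}, arXiv:2203.02523.
\bibitem{Waddell} C.~Waddell, \emph{Bottom-up holographic models for cosmology}, arXiv:2203.03096.
\bibitem{BF} P.~F.~Byrd and M.~D.~Friedman, \emph{Handbook of Elliptic Integrals for Engineers and Scientists}, 2nd ed., Springer (1971).
\bibitem{BK} V.~Balasubramanian and P.~Kraus, \emph{A stress tensor for anti-de Sitter gravity}, Commun.\ Math.\ Phys.\ {\bf 208} (1999) 413, arXiv:hep-th/9902121.
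\bibitem{FMP} W.~Fischler, D.~Morgan and J.~Polchinski, \emph{Quantization of false-vacuum bubbles: a Hamiltonian treatment of gravitational tunneling}, Phys.\ Rev.\ D {\bf 42} (1990) 4042.
\end{thebibliography}

\end{document}
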